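# A short proof of the Cherkaev–Dzierżanowski bound for two elastic materials and void

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherkaev and Dzierżanowski found the least stress energy of a plane composite of two isotropic materials and void in six "high-porosity" regions of the parameters. We give a short, self-contained proof that treats all six regions together. It uses one periodic cell, one null Lagrangian and one truncation lemma. The original lower bound rests on the assertion that the determinant of the stress does not change sign. That assertion is false in elasticity, and we do not use it.

## 1. The theorem

Let $Y=\mathbb R^2/\mathbb Z^2$, with coordinates $(z_1,z_2)$. Integrals are over $Y$ unless indicated otherwise. The two materials have bulk and shear compliances $0<K_1<K_2$ and $0<L_1<L_2$, and we put $c_i=K_i+L_i$. Their volume fractions satisfy $m_1\ge0$, $0<m_2<1$ and $m_1+m_2\le1$. The load is $\operatorname{diag}(1,\rho)$ with $|\rho|\le1$.

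A *design* consists of:

- a measurable partition $Y=Y_1\cup Y_2\cup Y_3$ with $|Y_1|=m_1$ and $|Y_2|=m_2$;
- a symmetric, divergence-free field $\tau\in L^2(Y)$ that has mean $\operatorname{diag}(1,\rho)$ and vanishes on the void $Y_3$.

Write
$$s=\tau_{11}+\tau_{22},\qquad d=\tau_{11}-\tau_{22}+2\mathrm i\,\tau_{12},\qquad W_i(s,d)=K_i|s|^2+L_i|d|^2 .$$
The energy of the design, normalized as in [1], is
$$U=\frac12\sum_{i=1,2}\int_{Y_i}W_i(s,d).$$
Let $U_*$ be the infimum of $U$ over all designs.

For $0\le\rho\le1$ put
$$a=\max\{m_2,\sqrt{\rho m_2}\},\qquad x_0=\frac a{m_2},\qquad y=\frac\rho a,\qquad \ell_0=1+\rho-m_2(x_0+y).$$
Thus $x_0=y=\sqrt{\rho/m_2}$ if $\rho\ge m_2$, while $x_0=1$ and $y=\rho/m_2$ if $\rho\le m_2$. Define
$$\psi(\alpha)=\frac{c_1\ell_0}{(K_2+\alpha)(x_0+y)+(L_2-\alpha)(x_0-y)},\qquad L_1\le\alpha\le L_2 .$$

**Theorem.** *Let $0\le\rho\le1$.*

**(A)** *If $m_1\le\psi(L_2)$, then*
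$$U_*=\frac{(1+\rho)^2}{2}\Big(\frac{m_1}{c_1}+\frac{m_2}{c_2}\Big)^{-1}-2\rho L_2 .$$

**(B)** *If $\psi(L_2)<m_1\le\psi(L_1)$ and $\rho\ge m_2$, then*
$$U_*=\frac{c_1\,(1+\rho-2\sqrt{\rho m_2})^2}{2m_1}+2\rho K_2 .$$

**(C)** *If $\psi(L_2)<m_1\le\psi(L_1)$ and $\rho\le m_2$, then*
$$U_*=\frac{c_1(1-m_2)^2}{2m_1}+\frac{c_2(m_2^2+\rho^2)}{2m_2}+(K_2-L_2)\rho .$$

**(A′, B′, C′)** *For $-1\le\rho<0$ the same statements hold with $\rho$ replaced by $|\rho|$ and with $K_i$ and $L_i$ interchanged throughout.*

*In all six cases $U_*$ is the energy of a laminate of rank at most three.*

These are exactly the high-porosity regions and the formulas of [1]. In the notation used there, $\psi(L_2)$ is $\psi_{\mathsf A-\mathsf B}$ or $\psi_{\mathsf A-\mathsf C}$, and $\psi(L_1)$ is $\psi_{\mathsf B-\mathsf D}$ or $\psi_{\mathsf C-\mathsf E}$.

Section 7 derives the accompanying results of [1]: the optimality conditions, the effective moduli and the low-porosity lower bounds. Attainability at low porosity is postponed in [1] and is not claimed here.

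## 2. Earlier work and what is new

### The known proof

Nesi [2] improved the translation bound for plane conductors by using the positivity of the Jacobian of the electric potentials; see also Alessandrini and Nesi [3]. Cherkaev [4] and Cherkaev and Zhang [5] developed this idea into exact bounds. A pointwise sign constraint is still the basis of the recent treatment of conductors in [6]. The elastic bound appears in [7] for $\rho=1$ and in [1] in general. I know of no proof of the Theorem other than the argument of [1].

That argument has three parts.

1. Citing [3], it asserts that $\det\tau$ has the sign of $\rho$ almost everywhere.
2. It distinguishes five convexity cases. Then, region by region, it solves a constrained minimization problem and maximizes over a translation parameter.
3. It builds four families of laminates, with up to five parameters each, and checks that the parameters lie in $[0,1]$.

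The assertion in part 1 is false. The field $\operatorname{diag}(1+2\cos2\pi z_2,\,1)$ is divergence-free with mean $I$, and its determinant changes sign.

It also fails for true elastic equilibria. Take vertical layers in equal proportions with $(K_1,L_1)=(1,1)$ and $(K_2,L_2)=(2,4)$. Let their stresses be $\operatorname{diag}(1,-\frac1{10})$ and $\operatorname{diag}(1,\frac3{10})$. The traction is continuous. So is the tangential strain, because $c_i\tau_{22}+(K_i-L_i)\tau_{11}=-\frac15$ in both layers. Here $\rho=\frac1{10}>0$, but $\det\tau<0$ in material 1.

### What is new

The statement is due to [1], and the proof is new.

- **The sign assertion is not needed.** Three pointwise inequalities and a short lemma, proved in full, give the lower bound for every design. This also closes the gap described above.
- **No region-by-region optimization is needed.** A single null Lagrangian, read off from the cell, certifies optimality.
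- **One cell covers all regions.** Its feasibility is a one-line inequality.
- **The primed regions follow from a symmetry.**

The only tools assumed are Parseval's identity, the direct method and textbook facts about Sobolev functions.

### Borrowed ideas

The cell is of the type introduced by Sigmund and Gibiansky [8, 9]. Anisotropic versions are given as alternative structures in [1, §4.3]. The shift of moduli in Section 5 is that of Cherkaev, Lurie and Milton [10].

The lemma in Section 4 is a vector-valued form of the Brézis–Strauss decomposition [11]. Such obstacle decompositions were recently applied to singular integrals in [12]; see also [13]. Up to an affine change of variables, the inequality proved in Step 4 of Section 5 is the quasiconvexity of the Burkholder–Šverák integrand. This was established by Guerra [14] for symmetric matrices and by Agazzi et al. [15] in general, the latter with a different truncation. I claim no novelty for the lemma or for that inequality, and both are proved below.

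## 3. The upper bound

In Sections 3–5 we assume $0\le\rho\le1$ and $m_1\le\psi(L_1)$.

### Parameters

Choose $\alpha\in[L_1,L_2]$, $e$ and $x$ as follows.

- In case A, let $\alpha=L_2$, $\ e=(1+\rho)\big(\frac{m_1}{c_1}+\frac{m_2}{c_2}\big)^{-1}$ and $x=e/c_2-y$.
- In cases B and C, let $\alpha$ solve $\psi(\alpha)=m_1$, and let $e=c_1\ell_0/m_1$ and $x=x_0$.

In case A, the hypothesis $m_1\le\psi(L_2)$ says exactly that $x\ge x_0$. So in all cases $x\ge x_0\ge\max\{1,y\}$, and
$$e=(K_2+\alpha)(x+y)+r,\qquad\text{where } r:=(L_2-\alpha)(x-y)\ge0. \tag{1}$$
Put
$$b=1/x,\qquad \sigma_i=e/c_i,\qquad n_1=m_1,\qquad n_2=m_2-ab=m_2(1-x_0/x)\ge0 .$$
We record three facts.

**(i)** *If $n_i>0$, then $\sigma_i\ge x+y$.* For $i=1$ this follows from (1), since $K_2+\alpha\ge c_1$. For $i=2$, we have $n_2>0$ only in case A, and there $\sigma_2=x+y$.

**(ii)** *If $r>0$, then $b=1$.* Indeed, $r=0$ in cases A and B, and $x=1$ in case C.

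**(iii)** *The number $\ell:=n_1\sigma_1+n_2\sigma_2$ satisfies*
$$\ell=1+\rho-ab(x+y)=(1-a)+\rho(1-b)>0 .$$
In case A, use $m_1\sigma_1+m_2\sigma_2=1+\rho$ and $\sigma_2=x+y$. In cases B and C, use $m_1\sigma_1=\ell_0$ and $ab=m_2$.

### The cell

The field
$$\operatorname{diag}\big(x\,\mathbf 1_{\{0<z_2<b\}},\ y\,\mathbf 1_{\{0<z_1<a\}}\big) \tag{2}$$
is divergence-free and has mean $\operatorname{diag}(1,\rho)$. It is supported on a hub $(0,a)\times(0,b)$ and two arms, $H=(a,1)\times(0,b)$ and $V=(0,a)\times(b,1)$. Distribute the materials as follows.

- The hub is pure material 2 and carries the stress $\operatorname{diag}(x,y)$.
- In $H$, horizontal fibres of material $i$ occupy the fraction $xn_i/\ell$ and carry $\operatorname{diag}(\sigma_i,0)$.
- In $V$, vertical fibres of material $i$ occupy the fraction $yn_i/\ell$ and carry $\operatorname{diag}(0,\sigma_i)$.
- Everything else is void.

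The fibres fit, because $\ell\ge(n_1+n_2)(x+y)$ by (i). By the definition of $\ell$, the mean stress in each arm agrees with (2). By (iii), $x|H|+y|V|=\ell$. So the fibres of material $i$ have total area $n_i$, and the volume fractions are $m_1$ and $m_2$.

In the fibres $W_i=c_i\sigma_i^2=e\sigma_i$. The energy $U^\sharp$ of this arrangement is therefore given by
$$2U^\sharp=e\ell+ab\,\big[K_2(x+y)^2+L_2(x-y)^2\big]. \tag{3}$$
In case A the bracket equals $e(x+y)-4L_2xy$, so $2U^\sharp=e(1+\rho)-4\rho L_2$. In cases B and C, substitute $e\ell=c_1\ell_0^2/m_1$, $ab=m_2$ and the values of $x_0$ and $y$. In each case $U^\sharp$ is the value stated in the Theorem.

### Joining the fibres to the hub

Divide $(0,b)$ into $k$ equal intervals. In each interval, arrange the fibres of $H$ symmetrically about the midpoint. Let $f(z_2)\in\{\sigma_1,\sigma_2,0\}$ be the resulting stress profile, and solve $\varphi''=f-x$ with $\varphi(0)=\varphi'(0)=0$.

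On each interval, $f-x$ has zero mean and zero first moment. Hence $\varphi$ and $\varphi'$ vanish at all division points, so $\varphi=O(k^{-2})$ and $\varphi'=O(k^{-1})$. Extend $\varphi$ by zero to $(b,1)$.

Let $\chi(z_1)$ be a smooth periodic cutoff equal to $1$ on $[a,1]$ and to $0$ on $[1/k,\,a-1/k]$, with $\chi^{(j)}=O(k^j)$. Add to (2) the field
$$\begin{pmatrix}\chi\varphi''&-\chi'\varphi'\\-\chi'\varphi'&\chi''\varphi\end{pmatrix},$$
which is divergence-free and has mean zero. This produces exactly the fibre stresses in $H$. Outside $H$, the added field is bounded uniformly in $k$ and is supported in a part of the hub of area $O(1/k)$.

Treat $V$ in the same way. We obtain designs with energy $U^\sharp+O(1/k)$. Hence $U_*\le U^\sharp$.

### The laminate

Layer the mixture used in $H$ with material 2, with vertical interfaces and proportions $(1-a):a$. The two stresses $\operatorname{diag}(x,0)$ and $\operatorname{diag}(x,y)$ have mean $\operatorname{diag}(x,\rho)$.

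Next take vertical fibres in the fractions $\rho n_i/\ell$, whose mean stress is $\operatorname{diag}(0,\rho)$. Layer the first mixture with this one, with horizontal interfaces and proportions $b:(1-b)$.

All tractions are continuous, and the same stresses occur in the same amounts as in the cell. So this laminate, of rank at most three, also has energy $U^\sharp$.

## 4. A truncation lemma

**Lemma.** *Let $q\in L^2(Y;\mathbb C)$ and $R>|\int q|$. There is $w\in H^2(Y;\mathbb C)$ such that $q'=q+\Delta w$ and $\Omega=\{w\ne0\}$ satisfy*
$$|q'|\le R\ \text{ a.e.},\qquad |q'|=R\ \text{ a.e. on }\Omega,\qquad \int_\Omega|q|\ge R\,|\Omega| .$$

*Proof.* Identify $\mathbb C$ with $\mathbb R^2$, and consider on $H^1(Y;\mathbb R^2)$ the continuous convex functional
$$J(w)=\int\Big(\tfrac12|\nabla w|^2+R|w|-q\cdot w\Big).$$
With $w_0=\int w$, the last two terms contribute at least $(R-|\int q|)\,|w_0|-\|q\|_2\|w-w_0\|_2$. By Poincaré's inequality $J$ is coercive, so it has a minimizer $w$. We compare $w$ with three competitors.

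*First, $w+t\phi$ with $t\downarrow0$.* This gives $\int(q\cdot\phi-\nabla w\cdot\nabla\phi)\le R\int|\phi|$ for every smooth $\phi$. So the distribution $q'=q+\Delta w$ is a function with $|q'|\le R$. In particular $\Delta w\in L^2$, and hence $w\in H^2$.

*Second, $tw$ with $t$ near $1$.* This gives $\int(R|w|-q'\cdot w)=0$. The integrand is nonnegative, so $|q'|=R$ a.e. on $\Omega$.

*Third, $(1-\delta/|w|)_+\,w$ with $\delta>0$.* This is a 1-Lipschitz function of $w$, so its Dirichlet integral is at most that of $w$. It moves $w$ towards $0$ by the distance $\min\{|w|,\delta\}$. Minimality therefore gives
$$R\int\min\{|w|,\delta\}\le\int|q|\min\{|w|,\delta\}.$$
Divide by $\delta$ and let $\delta\downarrow0$. ∎

## 5. The lower bound

Put $D=\partial_1-\mathrm i\partial_2$ and $\bar D=\partial_1+\mathrm i\partial_2$. The equation $\operatorname{div}\tau=0$ reads
$$\bar Ds+Dd=0. \tag{4}$$
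We prove $U\ge U^\sharp$ for every pair $s,d\in L^2(Y;\mathbb C)$ that satisfies (4), vanishes on $Y_3$ and has mean $(s_0,d_0)=(1+\rho,1-\rho)$. We do not require $s$ to be real.

### Step 1. The null Lagrangian

By (4), the Fourier coefficients of $s$ and $d$ have equal modulus at every nonzero frequency. Parseval's identity gives
$$\int(|s|^2-|d|^2)=s_0^2-d_0^2=4\rho. \tag{5}$$
Define
$$P(s,d)=2(e-r)\operatorname{Re}s+2r\operatorname{Re}d+\alpha(|d|^2-|s|^2).$$
By (5), $\int P(s,d)=P(s_0,d_0)$ for every $L^2$ solution of (4) with mean $(s_0,d_0)$.

Put
$$\lambda_1=e\sigma_1,\qquad\lambda_2=(K_2+\alpha)(x+y)^2+(L_2-\alpha)(x-y)^2,\qquad F_i=W_i+\lambda_i-P .$$
From (1) and the definitions,
$$F_2(s,d)=(K_2+\alpha)\,|s-(x+y)|^2+(L_2-\alpha)\,|d-(x-y)|^2\ge0, \tag{6}$$
$$F_i(\sigma_i,d)=\lambda_i-e\sigma_i+2r(\sigma_i-\operatorname{Re}d)\qquad\text{if }|d|=\sigma_i. \tag{7}$$

Thus $F_i$ vanishes at every stress that material $i$ carries in the cell of Section 3. For the hub this is (6). For the fibres, where $(s,d)=(\sigma_i,\pm\sigma_i)$, it follows from (7): vertical fibres occur only if $r=0$, by (ii), and fibres of material 2 occur only in case A, where $\lambda_2=e\sigma_2$.

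Since $P(0,0)=0$, every competing pair satisfies
$$\sum_{i=1,2}\int_{Y_i}F_i=2U+\lambda_1m_1+\lambda_2m_2-P(s_0,d_0).$$
Along the designs of Section 3, the left side tends to $0$ and $U\to U^\sharp$. This identifies the constant on the right, so
$$\sum_{i=1,2}\int_{Y_i}F_i(s,d)=2(U-U^\sharp). \tag{8}$$
It remains to show that the left side of (8) is nonnegative. This is not a pointwise fact, because $F_1<0$ for large $|d|$ when $\alpha>L_1$.

### Step 2. Making the materials proportional

Let $\theta=(K_2-K_1)/(c_2-c_1)\in(0,1)$ and $\kappa=K_1-\theta c_1=K_2-\theta c_2$. Replace $(K_i,L_i,\alpha)$ by $(K_i-\kappa,\,L_i+\kappa,\,\alpha+\kappa)$.

This adds $\kappa(|d|^2-|s|^2)$ to both $W_i$ and $P$. It leaves $F_i$, $c_i$, $\lambda_i$ and (1) unchanged. So we may assume
$$K_i=\theta c_i,\qquad L_i=(1-\theta)c_i,\qquad 0<L_1\le\alpha\le L_2 .$$

### Step 3. Three pointwise inequalities

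Put
$$R=(1-\theta)e,\qquad q=\alpha d+r,\qquad N(s,d)=2\theta e\operatorname{Re}s+\frac{2R}{\alpha}\big(|q|-r\big).$$
For $i=1,2$ we claim:

- **(a)** $N\le W_i+\lambda_i$ everywhere.
- **(b)** $P\le N$ where $|q|=R$.
- **(c)** $P\le W_i+\lambda_i$ where $|q|\le R$.

For (a), note that $\lambda_i\ge e\sigma_i$. For $i=2$ this follows from (6) and (7) at $s=d=\sigma_2$. Also $|q|-r\le\alpha|d|$. Hence
$$W_i+\lambda_i-N\ \ge\ W_i+e\sigma_i-2\theta e\operatorname{Re}s-2R|d|\ =\ K_i|s-\sigma_i|^2+L_i(|d|-\sigma_i)^2\ \ge\ 0 .$$

Claim (b) follows from the identity
$$\alpha(N-P)=|\alpha s+r-R|^2-(|q|-R)^2 .$$

For $i=2$, claim (c) is (6). For $i=1$, fix $s$. The function $F_1$ is concave in $d$, because $L_1\le\alpha$. By (a) and (b) it is nonnegative on the circle $|q|=R$. Hence it is nonnegative on the disc $|q|\le R$.

### Step 4. Truncation

Define $g=W_i(s,d)+\lambda_i$ on $Y_i$ for $i=1,2$, and $g=0$ on $Y_3$. We must show that $\int g\ge P(s_0,d_0)$. Since $P(0,0)=N(0,0)=0$, claims (a) and (c) give
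$$g\ge N(s,d)\ \text{ a.e. on }Y,\qquad g\ge P(s,d)\ \text{ a.e. on }\{|q|\le R\}. \tag{9}$$

By (1), $e=c_2(x+y)-2(L_2-\alpha)y$. Therefore
$$R\ \ge\ L_2(x+y)-2(L_2-\alpha)y\ =\ \alpha(x+y)+r\ \ge\ \alpha d_0+r\ =\ \Big|\int q\Big| .$$
If $R=|\int q|$, then (9), the convexity of $N$ and (b) give $\int g\ge N(s_0,d_0)\ge P(s_0,d_0)$, as required.

Otherwise apply the Lemma to $q$, and set
$$s'=s-\alpha^{-1}DDw,\qquad d'=d+\alpha^{-1}\Delta w ,$$
so that $\alpha d'+r=q'$. Since $\bar DD=\Delta$, the pair $(s',d')$ satisfies (4). Its mean is $(s_0,d_0)$.

The gradient of a Sobolev function vanishes a.e. on the zero set of that function. Applying this twice shows that all second derivatives of $w$ vanish a.e. outside $\Omega$. So outside $\Omega$ we have $(s',d')=(s,d)$ and $|q|=|q'|\le R$.

Since $s$ and $s'$ have the same mean, it follows that $\int_\Omega s=\int_\Omega s'$. The Lemma gives $\int_\Omega|q|\ge\int_\Omega|q'|$. Together these give $\int_\Omega N(s,d)\ge\int_\Omega N(s',d')$. Now use (9), then this inequality, then (b), which applies because $|q'|=R$ on $\Omega$:
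$$\begin{aligned}\int g&\ \ge\ \int_{Y\setminus\Omega}P(s,d)+\int_\Omega N(s,d)\\ &\ \ge\ \int_{Y\setminus\Omega}P(s',d')+\int_\Omega N(s',d')\ \ge\ \int P(s',d')\ =\ P(s_0,d_0).\end{aligned}$$
Hence $U\ge U^\sharp$. This proves (A), (B) and (C).

## 6. Negative $\rho$

Let $\rho<0$ and put $(\tilde s,\tilde d)=(\bar d,\bar s)$. Conjugating (4) shows that this pair also satisfies (4). Its mean is $(1+|\rho|,\,1-|\rho|)$, and $W_i=L_i|\tilde s|^2+K_i|\tilde d|^2$. So Section 5 gives the lower bound, with $|\rho|$ in place of $\rho$ and with $K_i$ and $L_i$ interchanged.

For the upper bound, build the cell and the laminate of Section 3 for these interchanged data. Reverse the sign of the vertical stress in (2) and in the vertical fibres, and join the fibres to the hub as before. The mean stress is now $\operatorname{diag}(1,\rho)$. The stress $\operatorname{diag}(u,-v)$ has $(\tilde s,\tilde d)=(u+v,\,u-v)$, so the energy is (3) for the interchanged data. This completes the proof of the Theorem. ∎

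## 7. The accompanying results of [1]

**Optimality conditions.** Let $\rho\ge0$. By (6)–(8), a design or laminate is optimal if its stresses satisfy the following conditions.

- In material 1, $s=|d|=\sigma_1$, and also $d=\sigma_1$ if $r>0$.
- In material 2, $s=x+y$, and also $d=x-y$ if $\alpha<L_2$.

These give the sufficient conditions of [1, Table 1] in regions A, B and C. The substitution of Section 6 gives those in the primed regions.

**Effective moduli.** An isotropic composite with compliances $K,L$ satisfies $K(1+\rho)^2+L(1-\rho)^2\ge2U_*(\rho)$ for every $\rho$. The coupled bounds $K_*,L_*$ of [1] are defined by tangency:
$$K_*(1+\rho)^2+L_*(1-\rho)^2=2U_*,\qquad K_*(1+\rho)-L_*(1-\rho)=\frac{dU_*}{d\rho}.$$
With the parameters of Section 3, each of (A), (B) and (C) gives
$$2U_*=e(1+\rho)-2r\rho-4\alpha\rho,\qquad \frac{dU_*}{d\rho}=e-2r-2\alpha .$$
So for $0\le\rho<1$, and by continuity at $\rho=1$,
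$$K_*=\frac{e-r}{1+\rho}-\alpha,\qquad L_*=\alpha+\frac r{1-\rho}.$$
These are the high-porosity formulas of [1, §3.3]. For $\rho<0$, use $|\rho|$ and interchange $K$ and $L$ throughout.

**Low porosity.** Let $-K_1<\alpha<L_1$ and $|\rho|\le1$. Add $\alpha(|s|^2-|d|^2)$ to $W_i$, use (5), and apply the Cauchy–Schwarz inequality to $s$ and $d$ separately. For all volume fractions this gives the classical translation bound
$$U_*\ge\frac{(1+\rho)^2}2\Big(\sum_{i=1,2}\frac{m_i}{K_i+\alpha}\Big)^{-1}+\frac{(1-\rho)^2}2\Big(\sum_{i=1,2}\frac{m_i}{L_i-\alpha}\Big)^{-1}-2\alpha\rho .$$
The limits $\alpha\to L_1$ and $\alpha\to-K_1$ are the bounds of [1] in regions D and D′. The supremum over $\alpha$ is the bound in region E.
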